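\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\allowdisplaybreaks[4]
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\eps{\varepsilon}

\title{On the Hessian Lane-Emden Equation in a Half-Space and Related A Priori Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Liouville theorem for the equation $S_k(D^2u)=|u|^p$ in a half-space with zero boundary values. It holds for all $2\le k\le n$, all exponents $p>k$, and all nonpositive weak solutions that are monotone or bounded on strips. Combining it with the Liouville theorem in $\R^n$ of Dai, Fu, Gui and Qin, we obtain the Gidas-Spruck a priori estimate for Hessian equations. The estimate covers the whole subcritical range, allows Hardy-H\'enon weights, and requires neither convexity of the domain nor a bound on the energy.
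\end{abstract}

\section{Introduction}
Given a symmetric matrix $P$, write $S_j(P)$ for the $j$-th elementary symmetric function of its eigenvalues, and let
\[
\Gamma_k=\{P:S_j(P)>0,\ j=1,\ldots,k\}.
\]
A $C^2$ function $u$ is $k$-admissible when $D^2u\in\Gamma_k$. A continuous function is $k$-convex when it is locally a uniform limit of $k$-admissible functions. Trudinger and Wang \cite{TW1} extended $S_k(D^2u)dx$ to a measure $\mu_k[u]$ for such functions. By a weak solution of $S_k(D^2u)=\psi$ we mean a continuous $k$-convex function with $\mu_k[u]=\psi\,dx$. Throughout, $2\le k\le n$.

Consider the Dirichlet problem
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
S_k(D^2u)=|x|^{2sk}f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain containing the origin, $s>-\min(1,n/2k)$, and $f$ grows like $|u|^p$ with $p>k$. The growth is subcritical if $p<k^*(s)-1$, where
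\[
k^*(s)=\frac{(k+1)(n+2k\min(s,0))}{n-2k}\quad\text{if }2k<n,\qquad k^*(s)=\infty\quad\text{if }2k\ge n.
\]
Using the Hessian Sobolev inequality of \cite{W94}, Chou and Wang \cite{CW} found a mountain pass solution of the subcritical problem for $s=0$. He and Ke \cite{HK} proved a Hessian Hardy-Sobolev inequality and treated $s\ne0$. In this approach the $L^\infty$-estimate is derived from a bound on the energy.

For the Laplacian, Gidas and Spruck \cite{GS} proved that \emph{all} positive solutions of a subcritical problem are uniformly bounded. Their blow-up argument needs two Liouville theorems, one in $\R^n$ and one in a half-space. For Hessian equations the first is now available. Extending a result of Phuc and Verbitsky \cite{PV}, Dai, Fu, Gui and Qin \cite[Corollary 1.4]{DFGQ} proved that if $2\le k<n/2$ and $0<p<k^*(0)-1$, then every nonpositive weak solution of $S_k(D^2u)=|u|^p$ in $\R^n$ is zero.

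The second theorem concerns the problem
\begin{equation}\label{half}
\left\{\begin{array}{ll}
S_k(D^2u)=|u|^p,\quad u\le0&\text{in }H:=\{x\in\R^n:x_n>0\},\\
u=0&\text{on }\partial H.
\end{array}\right.
\end{equation}
To our knowledge it has been missing. We prove it for every superlinear exponent.

\begin{thm}[Half-space Liouville theorem]\label{thm11}
Let $p>k$ and let $u\in C(\overline H)$ be a weak solution of \eqref{half}. Then $u\equiv0$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $u$ is bounded on every strip $\{0<x_n<h\}$;
\item $u$ is nonincreasing in $x_n$;
\item $p<k^*(0)-1$.
\end{enumerate}
\end{thm}

Cases (i) and (ii) include the critical and all supercritical exponents, and their proofs do not use \cite{DFGQ}. Cases (ii) and (iii) impose no condition at infinity.

For $k=1$, case (iii) is in \cite{GS}. Dancer \cite{Da} enlarged the range of $p$ for bounded solutions, Chen, Lin and Zou \cite{CLZ} reached all $p>1$ for such solutions, and (i) and (ii) are due to Dupaigne, Sirakov and Souplet \cite{DSS}. See also \cite{BCN} for monotonicity, \cite{QS} for uniformly elliptic fully nonlinear operators, and \cite{LS} for systems.

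Our second main result is the Gidas-Spruck estimate for Hessian equations.

\begin{thm}[A priori estimate]\label{thm12}
Let $\Omega$ be a bounded $C^1$ domain containing the origin, let $s>-\min(1,n/2k)$, and let $k<p<k^*(s)-1$. Let $a\in C(\overline\Omega)$ be positive, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(t)=o(t^p)$ as $t\to\infty$. Then there is a constant $C$, depending only on these data, such that
\[
\Vert u\Vert_{L^\infty(\Omega)}\le C
\]
whenever $u\in C(\overline\Omega)$ is a weak solution of \eqref{dir} for some measurable $f$ satisfying
\begin{equation}\label{growth}
\big|f-a|u|^p\big|\le\omega(|u|)\quad\text{in }\Omega.
\end{equation}
\end{thm}

When $2k<n$ and $s\le0$, the estimate fails at $p=k^*(s)-1$. Indeed, the radial extremals in \cite[Theorem 1.1]{HK} give a family of entire solutions of $S_k(D^2u)=|x|^{2sk}|u|^p$ concentrating at the origin. After subtracting their values on $\partial B_1$, they satisfy \eqref{growth} in $B_1$ with $a=1$ and $\omega(t)=(1+t)^p-t^p$.

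Since $f$ may depend on $u$ in any way compatible with \eqref{growth}, Theorem \ref{thm12} also applies to problems with no variational structure. Suppose that $\Omega$ is smooth and strictly $(k-1)$-convex, that is, the second fundamental form of $\partial\Omega$ lies in $\Gamma_{k-1}$. Let $\lambda_1$ be the largest constant such that
\begin{equation}\label{eig}
\lambda_1\int_\Omega|x|^{2sk}|u|^{k+1}dx\le\int_\Omega|u|S_k(D^2u)dx
\end{equation}
for all $k$-admissible $u$ vanishing on $\partial\Omega$. It is positive by \cite[Corollary 3.1]{HK}.

\begin{thm}\label{thm13}
Let $\Omega,s,p,a$ be as in Theorem \ref{thm12}, with $\Omega$ smooth and strictly $(k-1)$-convex. Let $f(x,z,\xi)\ge0$ be continuous on $\overline\Omega\times\R\times\R^n$ and bounded for bounded $z$. Suppose that, uniformly in $(x,\xi)$,
\[
\limsup_{z\to0^-}f(x,z,\xi)/|z|^k<\lambda_1,\qquad\lim_{z\to-\infty}f(x,z,\xi)/|z|^p=a(x).
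\]
Then \eqref{dir} with $f=f(x,u,Du)$ has a weak solution $u\in C(\overline\Omega)$ that is negative in $\Omega$.
\end{thm}

Let us describe what changes when $k\ge2$. A hyperplane is then not strictly $(k-1)$-convex, and every convex function of $x_n$ solves $S_k(D^2u)=0$. The functions $\max(-Nx_n,-1)$ show that bounds on $u$ and $S_k(D^2u)$ give no modulus of continuity at a flat boundary. A blow-up limit could therefore lose its boundary values. We exclude this by using the positivity of the right hand side, together with a one-sided Lipschitz estimate proved by the doubling of variables of Ishii and Lions \cite{IL}. Interior gradient estimates for rough data were recently obtained in \cite{He,LMZ}.

The same degeneracy makes the first eigenvalue of every strip zero, as one sees by testing with $R^{-2}|x'|^2+x_n^2-1$ and letting $R\to\infty$. Hence the usual narrow domain maximum principle \cite{BN} is not available for moving planes. We replace it by a barrier made from an average of the solution in the normal direction. Normal averages are used for a different purpose in \cite{LS}.

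Moving planes also need the strong maximum principle, while weak solutions of Hessian equations can be singular \cite{Ur}. We prove that the solutions in question are smooth by iterating the Pogorelov estimate of \cite{CW,SUW}. Finally, we rule out monotone solutions by showing that they stay a fixed proportion below their translates. This step needs no regularity.

Section 2 collects the facts we use about Hessian measures. Sections 3 and 4 contain the boundary estimates and the interior regularity. Monotonicity is proved in Section 5 and Theorem \ref{thm11} in Section 6. Theorems \ref{thm12} and \ref{thm13} are proved in Section 7.

\section{Preliminaries}
We set
\[
F=S_k^{1/k},\qquad q=p/k>1,\qquad m=2k/(p-k).
\]
We write $x=(x',x_n)$ and $B_R^+=B_R\cap H$. The mean of $v$ over $B$ is $(v)_B$, and $\zeta_r$ is a standard mollifier supported in $B_r$.

The function $F$ is concave, increasing and homogeneous of degree one on the convex cone $\Gamma_k$, so it is superadditive. If $P\in\Gamma_k$, then its upper left $(n-1)\times(n-1)$ block $P'$ lies in $\Gamma_{k-1}$, and
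\[
\frac{\partial S_k}{\partial P_{nn}}=S_{k-1}(P'),\qquad\sum_i\frac{\partial S_k}{\partial P_{ii}}=(n-k+1)S_{k-1}(P);
\]
see \cite{CNS,W09}. The matrix $\mathrm{diag}(P',P_{nn})$ is the average of $P$ and its reflection in $x_n$. By the concavity of $S_j^{1/j}$,
\begin{equation}\label{block}
S_j(P)\le S_j(P')+P_{nn}S_{j-1}(P'),\qquad1\le j\le k,
\end{equation}
where $S_0=1$ and $S_n(P')=0$.

\begin{lemma}\label{lem21}
Let $P\in\Gamma_k$ and let $e$ be a unit vector with $P(e,e)\le-K<0$. Then $P+Ke\otimes e-\frac KnI\in\Gamma_k$.
\end{lemma}
\begin{proof}
Take $e=e_n$ and $P_t=P+t(e\otimes e-I/n)$ for $0\le t\le K$. Then $(P_t)_{nn}\le0$. As long as $P_t\in\Gamma_k$, inequality \eqref{block} with $j=k-1$ gives
\[
\frac d{dt}S_k(P_t)=S_{k-1}(P_t')-\frac{n-k+1}nS_{k-1}(P_t)\ge0.
\]
Since $S_k=0$ on $\partial\Gamma_k$, the path cannot leave $\Gamma_k$.
\end{proof}

We mostly work with $v=-u$. We call $v$ $k$-concave if $-v$ is $k$-convex, write $\M[v]=\mu_k[-v]$, and identify a measure with its density. The following facts are standard; see \cite{CNS,Tr,TW1,TW2,La} and the survey \cite{W09}.
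\begin{enumerate}[\rm(P1)]
\item $k$-concave functions are superharmonic. They are preserved by sums, minima and locally uniform limits. The measure $\M$ is weakly continuous under such limits, and $\M[v+w]\ge\M[v]+\M[w]$.
\item Let $D$ be bounded and open, and let $v,w\in C(\overline D)$ be $k$-concave. If $\M[v]\le\M[w]$ in $D$ and $v\le w$ on $\partial D$, then $v\le w$ in $D$.
\item Let $D$ be smooth, bounded and strictly $(k-1)$-convex, and let $\beta>\max(1,n/2k)$. For $0\le f\in L^\beta(D)$ and $\varphi\in C(\partial D)$, there is a unique $k$-concave $v\in C(\overline D)$ with $\M[v]=f$ and $v=\varphi$ on $\partial D$. It depends continuously on $(f,\varphi)$, and satisfies interior H\"older estimates in terms of $\Vert v\Vert_{L^\infty}$ and $\Vert f\Vert_{L^\beta}$. It belongs to $C^\infty(\overline D)$ if the data are smooth and $f>0$ on $\overline D$.
\item If $v\ge0$ is $k$-concave in $B_{2R}$, then $\M[v](B_R)\le CR^{n-2k}(v)_{B_{2R}}^k$. If $v$ is $k$-concave in $B_R$ and vanishes on $\partial B_R$, then $(v)_{B_R}^k\le CR^{2k-n}\M[v](B_R)$.
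\item Let $v\ge0$ be $k$-concave near the closure of $B=B_R(y)$. Let $v^B$ equal $v$ outside $B$ and solve $\M[v^B]=0$ in $B$. Then $v^B$ is $k$-concave and $0\le v^B\le v$. By the Harnack inequality, $v^B\le C(v)_B$ in $B_{R/2}(y)$.
\end{enumerate}
The constants in (P4) and (P5) depend only on $n$ and $k$. We record two consequences.

If $\M[v]=f$ is locally bounded, then smooth approximation by (P3) and the concavity of $F$ give
\begin{equation}\label{moll}
-D^2(v*\zeta_r)\in\overline\Gamma_k,\qquad F(-D^2(v*\zeta_r))\ge f^{1/k}*\zeta_r.
\end{equation}
Next, let $v\ge0$ solve $\M[v]=v^p$ near $\overline B_R$. Means of $v$ over concentric balls decrease with the radius, so (P4) yields $(v)_{B_{R/2}}^p\le CR^{-2k}(v)_{B_{R/2}}^k$. Hence
\begin{equation}\label{mean}
(v)_{B_R}\le C(n,k,p)R^{-m}.
\end{equation}

\section{Boundary Estimates}
In this section we show that zero boundary values survive when the boundary becomes flat. The first lemma says that $v$ cannot decrease quickly along an inward direction.

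\begin{lemma}\label{lem31}
Let $G$ be open, $x_0\in\overline G$ and $M\ge1$. Let $e$ be a unit vector such that $x+te\in G$ for all $x\in G\cap B_1(x_0)$ and $0\le t\le1$. Let $v\in C(\overline G)$ be $k$-concave, with $0\le v\le M$ and $\M[v]\le M$ in $G$, and $v=0$ on $\partial G\cap B_1(x_0)$. Then
\[
v(x_0)\le v(x_0+te)+10nMt\qquad\text{for }0\le t\le1.
\]
\end{lemma}
\begin{proof}
Put $L=10nM$. It suffices to show that
\[
\Phi(x,t)=v(x)-v(x+te)-L(t-t^2/2)-M|x-x_0|^2
\]
is nonpositive on $\overline{G\cap B_1(x_0)}\times[0,1]$. Suppose that it has a positive maximum at $(\bar x,\bar t)$. Then $0<\bar t<1$, $|\bar x-x_0|<1$ and $v(\bar x)>0$. Thus $\bar x$ and $\bar x+\bar te$ belong to $G$.

Subtract $|x-\bar x|^2+(t-\bar t)^2$ to make the maximum strict. By (P3), near these two points $v$ is a uniform limit of smooth functions $w$ with $-D^2w\in\Gamma_k$ and $S_k(-D^2w)\le M+1$. For a close approximation there is an interior maximum $(x,t)$ near $(\bar x,\bar t)$. Let $X=-D^2w(x)$, $Y=-D^2w(x+te)$ and $K=L-2$. The second order condition reads
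\[
X(\xi,\xi)+2(M+1)|\xi|^2\ge Y(\xi+\tau e,\xi+\tau e)+K\tau^2\qquad\text{for all }\xi\in\R^n,\ \tau\in\R.
\]
Taking $\xi=0$ gives $Y(e,e)\le-K$. Taking $\tau=-2\xi\cdot e$ gives
\[
X+2(M+1)I\ge OYO+4Ke\otimes e,\qquad O=I-2e\otimes e.
\]
Lemma \ref{lem21} applies to $OYO$ and shows that $X-(K/n-2M-2)I\in\Gamma_k$. As $K/n-2M-2\ge5M$, we obtain $S_k(X)\ge(5M)^k>M+1$, a contradiction.
\end{proof}

Taking $G=B_2(x_0)$ and scaling, we see that a $k$-concave function satisfies interior Lipschitz estimates in terms of bounds for $|v|$ and $\M[v]$.

\begin{lemma}\label{lem32}
Given $M\ge1$, $\eta\in(0,1)$ and $b>0$, there exist $\eps,R>0$ with the following property. Let
\[
G=\{|x'|<R+3,\ \gamma(x')<x_n<3\},\qquad|\gamma|\le\eps,\quad|D\gamma|\le1.
\]
Let $v\in C(\overline G)$ be $k$-concave and vanish on the graph of $\gamma$. Suppose that $0\le v\le M$, $\M[v]\le M$, and $\M[v]\ge b$ on $\{v\ge\eta/2\}$. Then $v(0,x_n)\le4\eta$ for $\gamma(0)\le x_n\le\eps$.
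\end{lemma}
\begin{proof}
All choices below depend only on $n,k,M,\eta,b$. Put $r=\eta/(120nM)$; we will have $\eps\le r$. Let
\[
E=\{x\in G:|x'|\le R,\ x_n\le r,\ v(x)\ge\eta\}.
\]
If $x\in E$ and $y\in B_r((x',4r))$, then $y_n-x_n>|y'-x'|$ and $|y-x|\le6r$. So $v(y)\ge\eta/2$ by Lemma \ref{lem31}. By \eqref{moll}, the matrix $P=-D^2(v*\zeta_r)(x',4r)$ satisfies $S_k(P)\ge b$, and clearly $|P|\le CM/r^2$. Thus $P$ lies in a fixed compact subset of $\Gamma_k$, and $P'$ in a fixed compact subset of $\Gamma_{k-1}$.

Choose $\delta\in(0,\eta)$ so small that the function
\[
\psi(x')=\eta+\frac\eta M(v*\zeta_r)(x',4r)+\delta\sqrt{1+|x'|^2}
\]
still has $-D^2\psi(x')$ in a fixed compact subset of $\Gamma_{k-1}$ for $x\in E$. There is then $N$ such that
\begin{equation}\label{large}
\mathrm{diag}(-D^2\psi,t)\in\Gamma_k,\quad S_k\big(\mathrm{diag}(-D^2\psi,t)\big)>M\qquad\text{on }E,\text{ for }t\ge N.
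\end{equation}
Choose $t_0\le r$ with $M/(12t_0^2)\ge N$, and set
\[
R=M/\delta,\qquad\eps=\frac{\eta^2t_0}{2M^2},\qquad\chi(x_n)=M\sqrt{(x_n+\eps)/t_0}.
\]
Then $-\chi''\ge N$ on $(-\eps,t_0]$, and $v\le\psi+\chi$ on the boundary of $G\cap\{|x'|<R,\ x_n<t_0\}$.

Suppose that $v-\psi-\chi$ has a positive maximum at a point $\bar x$ of this set. Then $\bar x\in E$. By \eqref{large}, for small $\kappa>0$ the function $\psi+\chi+\kappa|x-\bar x|^2$ is $k$-concave near $\bar x$, with $\M>M$. This contradicts (P2) in a small ball around $\bar x$. Hence $v\le\psi+\chi$, and the right side is at most $4\eta$ when $x'=0$ and $x_n\le\eps$.
\end{proof}

From now on, a \emph{half-space solution} is a function $v\in C(\overline H)$ such that $-v$ is a weak solution of \eqref{half}. By superharmonicity it is either zero or positive in $H$.

\begin{corollary}\label{cor31}
Let $G_j=\{x\in B_{R_j}:x_n>\gamma_j(x')\}$, where $R_j\to\infty$ and $\gamma_j\to0$ in $C^1_{loc}$. Let $v_j\in C(\overline G_j)$ be nonnegative, $k$-concave and zero on the graph of $\gamma_j$. Suppose that the $v_j$ are uniformly bounded on $\{x_n\le h\}$ for each $h$, and that $\M[v_j]-v_j^p\to0$ in $L^\infty(G_j\cap B_R)$ for each $R$. Extend $v_j$ by zero below the graph. Then a subsequence converges, locally uniformly in $\R^n$, to a half-space solution extended by zero.
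\end{corollary}
\begin{proof}
By the interior Lipschitz estimate and (P1), a subsequence converges locally uniformly in $H$ to a solution of $\M[v]=v^p$. Given $\eta$, apply Lemma \ref{lem32} with $b=\frac12(\eta/2)^p$ to horizontal translates of $v_j$. It shows that $v_j\le4\eta$ on any bounded subset of $\{x_n\le\eps\}$ when $j$ is large. The conclusion follows.
\end{proof}

\section{Interior Regularity}
We need the Pogorelov estimate of Chou and Wang \cite{CW} with explicit dependence on the second derivatives of the right hand side. The computation follows \cite{CW,SUW}.

\begin{lemma}\label{lem41}
Let $D$ be bounded and open, and let $u,w$ be smooth near $\overline D$ with $D^2u\in\Gamma_k$ and $D^2w\in\overline\Gamma_k$. Put $g=F(D^2u)$ and $\rho=w-u$. Suppose that $\rho>0$ in $D$, $\rho=0$ on $\partial D$, and
\[
\rho,\ |Du|,\ |Dw|,\ g,\ 1/g,\ |Dg|\le K,\qquad\rho^8D^2g\ge-NI\quad\text{in }D,
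\]
where $N\ge1$. Then $\rho^8|D^2u|\le C(n,k,K)\sqrt N$ in $D$.
\end{lemma}
\begin{proof}
Let $A=1/(4K^2)$, and maximize $\rho^8u_{\xi\xi}e^{A|Du|^2/2}$ over $x\in\overline D$ and $|\xi|=1$. At the maximum, which is interior, we may assume that $\xi=e_1$ and that $D^2u$ is diagonal with entries $\mu_1\ge\cdots\ge\mu_n$. Put $b_i=u_{11i}/\mu_1$ and $Q=\sum F^{ii}\mu_i^2$. Then
\begin{equation}\label{first}
8\rho_i/\rho+b_i+Au_i\mu_i=0.
\end{equation}
Since $\sum F^{ii}\rho_{ii}\ge-g$ and $\sum F^{ii}u_{iil}=g_l$, the second order condition gives
\begin{equation}\label{second}
0\ge AQ-\frac C\rho+\frac1{\mu_1}\sum_iF^{ii}u_{11ii}-\sum_iF^{ii}\Big(b_i^2+\frac{8\rho_i^2}{\rho^2}\Big).
\end{equation}
Let $\mathcal I=\{i:F^{ii}\ge4F^{11},\ \mu_i\ge-\mu_1/5\}$. Differentiating the equation twice and using concavity,
\[
\sum_iF^{ii}u_{11ii}\ge g_{11}+2\sum_{i\in\mathcal I}\frac{F^{ii}-F^{11}}{\mu_1-\mu_i}u_{11i}^2\ge-\frac N{\rho^8}+\frac54\mu_1\sum_{i\in\mathcal I}F^{ii}b_i^2.
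\]
For $i\in\mathcal I$ we use \eqref{first} to get $8\rho_i^2/\rho^2\le\frac14b_i^2+\frac A2\mu_i^2$. For $i\notin\mathcal I$ we use it to get $b_i^2\le C\rho^{-2}+\frac A2\mu_i^2$, and we note that $F^{ii}\mu_1^2\le25Q$. Thus \eqref{second} yields
\[
0\ge\Big(\frac A2-\frac C{\rho^2\mu_1^2}\Big)Q-\frac C\rho-\frac N{\rho^8\mu_1}.
\]
The standard inequality $F^{11}\mu_1\ge c(n,k)F$ gives $Q\ge c\mu_1$. Hence $\rho\mu_1\le C$ or $\rho^8\mu_1^2\le CN$. In both cases $\rho^8\mu_1\le C\sqrt N$. Since $\Delta u>0$, the largest eigenvalue controls $|D^2u|$, and the lemma follows.
\end{proof}

The Dirichlet problem for $S_k(D^2u)=|u|^p$ lacks uniqueness, so smooth solutions with nearby data need not approximate a given weak solution. We use a finite iteration instead. Because of the square root in Lemma \ref{lem41}, it reaches a uniform $C^2$ bound before it moves away from $u$.

\begin{lemma}\label{lem42}
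Let $u<0$ be a weak solution of $S_k(D^2u)=|u|^p$ near a closed ball $\overline B$. Let $D\Subset B$ be open, and let $w$ be $k$-convex near $\overline D$ with $w\le u$ on $\partial D$. Then $u$ is smooth in $D\cap\{w>u\}$.
\end{lemma}
\begin{proof}
Mollifying $w$ and subtracting a small constant, we may assume that $w$ is smooth. Choose $g\in C^\infty(\R)$, positive and constant outside a compact set, with $g(z)=|z|^q$ near $u(\overline B)$.

Let $u_0=u*\zeta_\eps$. Since $u$ is locally Lipschitz, we have $|u_0-u|\le C\eps$, $|Du_0|\le C$ and $|D^2u_0|\le C/\eps$ in $B$. Here and below $C$ is independent of $\eps$ and $j$. By (P3), define admissible functions $u_j\in C^\infty(\overline B)$ by
\[
F(D^2u_{j+1})=g(u_j)\quad\text{in }B,\qquad u_{j+1}=u_0\quad\text{on }\partial B.
\]
We stop at the least $J$ with $2^J\ge\log(1/\eps)$.

Let $d_j=\sup_B|u_j-u|$. We have $e^{-Cd_j}\le g(u_j)/g(u)\le e^{Cd_j}$. Comparing $u_{j+1}$ with $e^{\pm Cd_j}u$ by (P2) gives $d_{j+1}\le d_0+Cd_j$, as long as $d_j\le1$. Therefore
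\[
d:=\max_{j\le J}d_j\le\eps\big(\log(1/\eps)\big)^C,
\]
and $Jd\to0$ as $\eps\to0$. By the interior Lipschitz estimate, $|Du_j|\le C$ on $\overline D$ for $j\le J$.

Put
\[
\rho_j=w-u_j-(2j+1)d,\qquad D_j=\{x\in D:\rho_j>0\},\qquad N_j=1+\sup_{D_j}\rho_j^8|D^2u_j|.
\]
Then $\rho_{j+1}\le\rho_j\le w-u$. So $D_{j+1}\subset D_j$, $\rho_j=0$ on $\partial D_j$, and $\rho_{j+1}^8D^2[g(u_j)]\ge-CN_jI$ in $D_{j+1}$. Lemma \ref{lem41} gives $N_{j+1}\le C\sqrt{N_j}$. As $N_0\le C/\eps$, we conclude that
\[
N_J\le C^2N_0^{2^{-J}}\le C'.
\]
On compact subsets of $D\cap\{w>u\}$, the equation for $u_J$ is therefore uniformly elliptic and concave, with uniformly Lipschitz right hand side. The interior $C^{2,\alpha}$ estimate \cite{CC} applies. Letting $\eps\to0$ gives $u\in C^{2,\alpha}_{loc}$ there, and Schauder theory gives smoothness.
\end{proof}

\begin{thm}\label{thm41}
A positive half-space solution $v$ that is bounded on strips is smooth in $H$.
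\end{thm}
\begin{proof}
Fix $x_0\in H$ and put $\eta=v(x_0)/11$. We construct a barrier for Lemma \ref{lem42}, first in the normal direction and then in the horizontal directions.

For $T>(x_0)_n$, choose a locally finite family of points $y_i\in\{x_n=2T\}$ such that the balls $B_{T/2}(y_i)$ cover the slab $Z=\{|x_n-2T|\le T/4\}$. The function $h=\min_iv^{B_T(y_i)}$ is $k$-concave and equals $v$ on $\{x_n=3T\}$. By (P5) and \eqref{mean}, we can fix $T$ so large that $0\le h\le\eta$ on $Z$. With $l(x)=6\eta(9/4-x_n/T)$, define
\[
W_0=6\eta+\left\{\begin{array}{ll}
2\eta&\text{below }Z,\\
\min(h+l,2\eta)&\text{in }Z,\\
h+l&\text{above }Z.
\end{array}\right.
\]
We have $h+l>2\eta$ on the lower face of $Z$ and $h+l<2\eta$ on the upper face, so $W_0$ is $k$-concave. Moreover $W_0(x_0)=8\eta$, $W_0\ge\eta$ for $x_n\le3T$, and $W_0>v$ on $\{x_n=3T\}$.

By Lemma \ref{lem32}, the set $E=\{x_n\le3T,\ v\ge\eta\}$ lies in $\{x_n\ge2d\}$ for some $d>0$. The function $v$ is uniformly Lipschitz on $\{d\le x_n\le4T\}$. So there is $r<d$ such that $v\ge\eta/2$ on $B_r(x)$ for all $x\in E$. By \eqref{moll}, $-D^2(v*\zeta_r)$ maps $E$ into a compact subset of $\Gamma_k$. Choosing first $\theta>0$ and then $\delta>0$ small, we find that
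\[
W=W_0+\theta\,v*\zeta_r+\delta\sqrt{1+|x|^2}
\]
is $k$-concave near $E$ and that $W(x_0)<v(x_0)$.

The open set $D=\{d<x_n<3T,\ v>W\}$ is bounded and contains $x_0$. Also $\overline D\subset E$ and $v=W$ on $\partial D$. Take a ball with $D\Subset B\Subset H$, and apply Lemma \ref{lem42} to $u=-v$ and $w=-W$.
\end{proof}

\section{Monotonicity}
The main result of this section reduces case (i) of Theorem \ref{thm11} to case (ii).

\begin{thm}\label{thm51}
A half-space solution $v$ that is bounded on strips is nondecreasing in $x_n$.
\end{thm}
\begin{proof}
Let $\mathcal H$ be the closure in $C_{loc}(\overline H)$ of the horizontal translates of $v$. By Corollary \ref{cor31}, it is compact and consists of half-space solutions with the same bounds on strips. Its nonzero elements are smooth in $H$ by Theorem \ref{thm41}. The proof has three steps.
\\[0.5em]
\textbf{Step 1.} For $0\ne w\in\mathcal H$ and $T>0$, define
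\[
V(x)=\frac1{2T}\int_0^{\pi T}w(x+te_n)\sin(t/T)\,dt,\qquad\Psi=V+w.
\]
We claim that, with $c_0=c_0(k,p)>0$,
\begin{equation}\label{horiz}
S_{k-1}\big((-D^2\Psi)'\big)\ge c_0\Psi^{k-1}\min\{T^2w^{p-k},\,T^{2-2k}\}\quad\text{in }H.
\end{equation}
Let $P=-D^2V$. The weight has total mass one. So $P\in\Gamma_k$ and $S_k(P)\ge V^p$, by the concavity of $F$ and the convexity of $t^q$. Two integrations by parts give
\[
P_{nn}=\frac1{T^2}\Big(V-\frac{w(x)+w(x+\pi Te_n)}2\Big)\le\frac{V-w/2}{T^2}.
\]
Put $y=S_{k-1}(P')^{1/(k-1)}$. Maclaurin's inequality gives $S_k(P')\le y^k$. Hence, by \eqref{block},
\begin{equation}\label{yineq}
0<V^p\le y^{k-1}\Big(y+\frac{V-w/2}{T^2}\Big).
\end{equation}
If $V\le w/4$, this forces $y\ge w/(4T^2)\ge\Psi/(5T^2)$. If $V>w/4$, then $\Psi\le5V$. In that case either $y\ge V/T^2\ge\Psi/(5T^2)$, or \eqref{yineq} gives
\[
(y/V)^{k-1}\ge\tfrac12T^2V^{p-k}\ge\tfrac12T^2(w/4)^{p-k}.
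\]
Since the left side of \eqref{horiz} is at least $y^{k-1}$, the claim follows.
\\[0.5em]
\textbf{Step 2.} Write $w_\lambda(x)=w(x',2\lambda-x_n)$ and $\Sigma_\lambda=\{0<x_n<\lambda\}$. Let
\[
\lambda^*=\sup\{\lambda\ge0:v\le v_\mu\text{ in }\Sigma_\mu\text{ for all }\mu\le\lambda\}.
\]
The theorem amounts to $\lambda^*=\infty$. Suppose that $\lambda^*<\infty$, and put $\Lambda=\lambda^*+1$. For $\delta\in(0,1)$, set
\[
\ell(t)=4-\frac{t^2}{\Lambda^2}-\frac1\Lambda\sqrt{\delta^2+(t-\lambda^*)^2},\qquad0\le t\le\Lambda.
\]
Then $1\le\ell\le4$, and
\begin{equation}\label{ell}
-\frac{\ell''}\ell\ge\frac1{2\Lambda^2}\quad\text{on }[0,\Lambda],\qquad-\frac{\ell''}\ell\ge\frac1{12\Lambda\delta}\quad\text{where }|t-\lambda^*|\le\delta.
\end{equation}
Our barrier is $\phi_w=\sqrt{\Psi\,\ell(x_n)}\ge\sqrt w$. The geometric mean is concave, so
\[
-D^2\phi_w\ge\frac{\phi_w}2\Big(\frac{-D^2\Psi}\Psi-\frac{\ell''}\ell e_n\otimes e_n\Big).
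\]
Thus $-D^2\phi_w\in\Gamma_k$ in $\Sigma_\Lambda$, and \eqref{horiz} gives
\[
S_k(-D^2\phi_w)\ge2^{-k}c_0\phi_w^k\,\frac{-\ell''}\ell\min\{T^2w^{p-k},T^{2-2k}\}.
\]
Suppose that at some point $x\in\Sigma_\Lambda$ we have
\begin{equation}\label{touch}
F(-D^2\phi_w)\le qw^{q-1}\phi_w.
\end{equation}
With $C_0=(2q)^k/c_0$, it follows that
\[
\frac{-\ell''}\ell\min\{T^2w^{p-k},T^{2-2k}\}\le C_0w^{p-k}\quad\text{at }x.
\]
Fix $T^2=4C_0\Lambda^2$. By \eqref{ell} the minimum must be $T^{2-2k}$, so $-\ell''/\ell\le C_0T^{2k-2}w^{p-k}$ at $x$. Now use \eqref{ell} again, together with the uniform bound for $w$ on $\Sigma_\Lambda$. We can fix $\eta,\delta>0$, independent of $w$, such that \eqref{touch} implies
\begin{equation}\label{where}
w(x)\ge\eta\qquad\text{and}\qquad|x_n-\lambda^*|>\delta.
\end{equation}
\textbf{Step 3.} Let $\lambda\in(\lambda^*,\lambda^*+\delta)$ be such that $v>v_\lambda$ somewhere in $\Sigma_\lambda$. Put
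\[
\tau=\sup\Big\{\frac{w(x)-w_\lambda(x)}{\phi_w(x)}:0\ne w\in\mathcal H,\ x\in\Sigma_\lambda\Big\}>0.
\]
The quotient is at most $\sqrt{w(x)}$. So $\tau$ is finite, and $w(x)$ stays away from zero along a maximizing sequence. By translation we may take $x'=0$ along this sequence. By compactness, $\tau$ is attained at some $w\ne0$ and some $x=te_n$ with $0<t<\lambda$.

At this point $-D^2w\ge-D^2w_\lambda-\tau D^2\phi_w$. Hence
\[
\tau F(-D^2\phi_w)\le w^q-w_\lambda^q\le qw^{q-1}\tau\phi_w,
\]
which is \eqref{touch}. By \eqref{where}, $w(te_n)\ge\eta$ and $0<t<\lambda^*-\delta$. In particular $\lambda^*>0$.

By the definition of $\lambda^*$, such values of $\lambda$ accumulate at $\lambda^*$. Passing to the limit, we obtain $w\in\mathcal H$ and $0<t\le\lambda^*-\delta$ with
\[
w(te_n)\ge\eta,\qquad w(te_n)\ge w_{\lambda^*}(te_n).
\]
On the other hand, $w\le w_{\lambda^*}$ in $\Sigma_{\lambda^*}$, since this holds for all horizontal translates of $v$. Therefore $z=w_{\lambda^*}-w\ge0$ has an interior zero. It satisfies
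\[
-a^{ij}z_{ij}=w_{\lambda^*}^q-w^q\ge0
\]
with locally uniformly elliptic coefficients. The strong maximum principle gives $z\equiv0$. Then $w(x',2\lambda^*)=w(x',0)=0$, contrary to $w>0$ in $H$.
\end{proof}

\section{Nonexistence Results}
We first prove a gap between two ordered solutions, the smaller of which vanishes on a hyperplane. No pointwise upper bound enters the constants.

\begin{lemma}\label{lem61}
There exists $\eps_0=\eps_0(n,k)>0$ with the following property. Let $L\ge2$ and $a>0$. Let $U>0$ solve $\M[U]=aU^p$ near $\overline B_{8L}$, be nondecreasing in $x_n$, and satisfy
\[
U\ge1\quad\text{in }B_1,\qquad(U)_{B_L}\le\eps_0.
\]
Let $v\in C(\overline{B_L^+})$ solve $\M[v]=av^p$ in $B_L^+$, with $0\le v\le U$ and $v=0$ on $\{x_n=0\}$. Then $v\le(1-c)U$ in $B_c^+$, where $c=c(n,k,p,L)>0$.
\end{lemma}
\begin{proof}
Constants may depend on $n,k,p,L$, but not on $a$. By superharmonicity, $\int_{B_{8L}}U\le C$.
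\\[0.5em]
\textbf{Step 1.} We find $\delta>0$ such that
\begin{equation}\label{gap}
U-v\ge1/4\quad\text{in }\overline{B_{\delta/2}^+}.
\end{equation}
By (P4), $\M[U](B_{4L})\le C$. For $\tau\in(0,1)$, let $Z=B_{2L}\cap\{|x_n|<3\tau\}$. This set has at least $L/(3\tau)$ disjoint upward translates in $B_{4L}$, and $aU^p$ is nondecreasing in $x_n$. Hence $\M[U](Z)\le C\tau$.

Let $g\ge0$ solve $\M[g]=aU^p\mathbf 1_Z$ in $B_{2L}$ with zero boundary values. By (P4), $(g)_{B_{2L}}\le C\tau^{1/k}$. By (P5) we can fix $\tau$ and $\eps_0$ so that
\begin{equation}\label{small}
g^{B_1}\le1/8\quad\text{in }B_{1/2},\qquad U^{B_L}\le1/8\quad\text{in }B_1.
\end{equation}

If $y\in\overline B_L$ and $y_n=\tau$, then $B_\tau(y)\subset Z$. So (P2) gives $U\le g+U^{B_\tau(y)}$ in this ball. By (P5), $U(y)\le g(y)+K$ with $K=C\tau^{-n}\ge1$. It follows that
\[
v\le g+U^{B_L}+Kx_n/\tau
\]
on the boundary of $B_L\cap\{0<x_n<\tau\}$. The right side has $\M\ge aU^p\ge av^p$ in this set, so the inequality also holds inside. With $\delta=\tau/(8K)$, we obtain
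\[
v\le g+1/4\quad\text{on }\overline B_1\cap\{0\le x_n\le\delta\}.
\]
Since $U\ge1$ in $B_1$ and $g^{B_1}=g$ on $\partial B_1$, this shows that
\[
v\le U+g^{B_1}-\tfrac34(1-x_n/\delta)
\]
on the spherical part of the boundary of $B_1\cap\{0<x_n<\delta\}$. The same inequality is clear on the two flat parts. By (P2) it holds inside, and \eqref{gap} follows from \eqref{small}.
\\[0.5em]
\textbf{Step 2.} The function $\rho=1-v/U$ is continuous, and $\rho\ge1/(4U)>0$ on $\overline{B_{\delta/2}^+}$. Let $x\in B_{\delta/2}^+$ with $\rho(x)\le1/2$, and let $B=B_r(x)\subset B_{\delta/2}$. Let $\kappa$ be the minimum of $\rho$ on $\overline{B\cap H}$. Then $v\le(1-\kappa)U$ there, so $\M[v]\le\M[(1-\kappa)^qU]$. By (P2),
\begin{equation}\label{improve}
v\le(1-\kappa)^qU+\big[(1-\kappa)-(1-\kappa)^q\big]U^B\quad\text{in }B\cap H.
\end{equation}
By (P5), $U^B(x)\le C_1r^{-n}$. For the radius $r=(8C_1\rho(x))^{1/n}$ we therefore have $U^B(x)\le1/(8\rho(x))\le U(x)/2$. As $\kappa\le1/2$, inequality \eqref{improve} at $x$ gives
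\[
\rho(x)\ge\frac\kappa2+\frac{1-(1-\kappa)^q}2\ge b\kappa,\qquad b=\frac32-2^{-q}>1.
\]
In other words, provided this ball lies in $B_{\delta/2}$, there is a point $\tilde x\in H$ with
\[
|\tilde x-x|\le(8C_1\rho(x))^{1/n},\qquad\rho(\tilde x)\le\rho(x)/b.
\]

Now start from $x_0\in B_{\delta/4}^+$ and repeat. The sum of the radii is at most $C\rho(x_0)^{1/n}$. If $\rho(x_0)$ is below a suitable constant, this sum is less than $\delta/4$, and the process never stops. The points then converge to a zero of $\rho$ in $\overline{B_{\delta/2}^+}$, which is impossible. Hence $\rho\ge c$ in $B_{\delta/4}^+$.
\end{proof}

We also need the following facts on entire solutions. If $2k\ge n$, every nonnegative $k$-concave function $v$ on $\R^n$ is constant. Indeed, compare $v$ on large annuli around $x_0$ with small multiples of $-|x-x_0|^{2-n/k}$, or of $-\log|x-x_0|$ if $2k=n$. This gives $v\ge\min_{\overline B_r(x_0)}v$ for all $r$ and $x_0$. Together with \cite[Corollary 1.4]{DFGQ}, we have for every $k$:
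\begin{equation}\label{entire}
v\ge0,\quad\M[v]=av^p\text{ in }\R^n,\quad a>0,\quad k<p<k^*(0)-1\quad\Longrightarrow\quad v\equiv0.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm11}.} Suppose that $v=-u$ is positive in $H$.

We begin with case (ii). As $T\to\infty$, the functions $U_T=v(\cdot+Te_n)$ increase to a function $U_\infty(x')\in(0,\infty]$. By \eqref{mean}, its means $A(R)=(U_\infty)_{B_R}$ satisfy $0<A(R)\le CR^{-m}$. In particular $U_\infty$ is finite almost everywhere.

Put $\eps_1=2^{-n}\eps_0$ and fix $L\ge2$ with $L^{-m}<\eps_1$. There are arbitrarily large $R$ with $A(LR)<\eps_1A(R)$, since otherwise $A(L^j)\ge c\eps_1^j$ for all $j$. Fix such an $R$, and take $T>8LR$ so large that $(U_T)_{B_{LR}}<\eps_1(U_T)_{B_R}$. By superharmonicity, $U_T\ge2^{-n}(U_T)_{B_R}$ in $B_R$. Thus Lemma \ref{lem61} applies to $U_T(Rx)$ and $v(Rx)$, both divided by $2^{-n}(U_T)_{B_R}$. It gives
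\[
v\le(1-c)U_T\le(1-c)U_\infty\quad\text{in }B_{cR}^+,
\]
with $c$ independent of $R$. Letting $R\to\infty$ and then $x_n\to\infty$, we get $U_\infty\le(1-c)U_\infty$, a contradiction.

Case (i) follows from case (ii) and Theorem \ref{thm51}.

In case (iii), it now suffices to show that $v$ is bounded. We use the point selection argument of \cite{PQS}. Suppose that $v(z_j)\to\infty$, and let $x_j$ maximize $(1-|x-z_j|)^mv(x)$ on $\overline B_1(z_j)\cap\overline H$. Put $r_j=v(x_j)^{-1/m}$ and $R_j=(1-|x_j-z_j|)/(2r_j)$, so that $R_j\to\infty$. The functions $v(x_j+r_jy)/v(x_j)$ solve the same equation, equal $1$ at the origin, and are at most $2^m$ for $|y|\le R_j$.

If $(x_j)_n/r_j$ is unbounded, a subsequence converges to a nonzero entire solution, contrary to \eqref{entire}. Otherwise, after a translation, Corollary \ref{cor31} gives a nonzero bounded half-space solution, contrary to case (i).\hfill$\square$
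\\[0.5em]
\indent Blow-up at the origin in \eqref{dir} requires a weighted form of \eqref{entire}. As in \cite{PS} for $k=1$, it follows from a decay estimate and a Pohozaev identity.

\begin{lemma}\label{lem62}
Let $s$ and $p$ be as in Theorem \ref{thm12}, and put $\sigma=2sk$. If $v\ge0$ is bounded and $\M[v]=|x|^\sigma v^p$ in $\R^n$, then $v\equiv0$.
\end{lemma}
\begin{proof}
If $2k\ge n$, then $v$ is constant and hence zero. Let $2k<n$ and $\alpha=(2k+\sigma)/(p-k)>0$. We first claim that
\begin{equation}\label{decay}
v(x)\le C\min(1,|x|^{-\alpha}).
\end{equation}
Otherwise the solutions $R^\alpha v(Rx)$, $R>0$, are not uniformly bounded on the unit sphere. Apply the point selection above in balls of radius $1/2$ centered on that sphere. The weight is continuous and positive there, so the limit contradicts \eqref{entire}.

The assumption on $p$ gives
\begin{equation}\label{sub}
\frac{n+\sigma}{p+1}>\frac{n-2k}{k+1},
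\end{equation}
which is equivalent to $\alpha(p+1)>n+\sigma$. Hence, with $f=|x|^\sigma v^p$, the integral $I=\int vf\,dx$ is finite.

For smooth $k$-concave functions vanishing on the boundary of a ball, one has the Hessian Schwarz inequality \cite{W94,Ve}
\begin{equation}\label{schwarz}
\int w_2\,\M[w_1]\le\Big(\int w_1\,\M[w_1]\Big)^{k/(k+1)}\Big(\int w_2\,\M[w_2]\Big)^{1/(k+1)}.
\end{equation}
By (P3) it extends to densities in $L^\beta$. It also holds on $\R^n$ for $w_1=v$ and $w_2=v(\lambda\,\cdot)$. To see this, replace $w_i$ by the solution in $B_R$ with the same density and zero boundary values. This solution lies between $w_i-\max_{\partial B_R}w_i$ and $w_i$, so we may let $R\to\infty$. We obtain
\begin{equation}\label{dil}
J(\lambda):=\int v(\lambda x)f(x)\,dx\le\lambda^{-(n-2k)/(k+1)}I,
\end{equation}
with equality at $\lambda=1$.

Since $v$ is superharmonic, \eqref{decay} implies
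\[
\int_{R<|x|<2R}|x||Dv|\,dx\le CR^n\min(1,R^{-\alpha}).
\]
By dominated convergence, $J$ has the continuous derivative $\lambda^{-n-1}\int f(x/\lambda)\,x\cdot Dv\,dx$. Integration by parts gives $J'(1)=-\frac{n+\sigma}{p+1}I$, whereas \eqref{dil} gives $J'(1)=-\frac{n-2k}{k+1}I$. By \eqref{sub}, $I=0$.
\end{proof}

\section{The Superlinear Dirichlet Problem}
With the Liouville theorems and Corollary \ref{cor31} at hand, we can carry out the blow-up argument of \cite{GS}. We keep the notation $\sigma=2sk$.
\\[0.5em]
\textbf{Proof of Theorem \ref{thm12}.} Suppose that there are solutions $u_j=-v_j$ with
\[
M_j=\max v_j=v_j(x_j)\to\infty.
\]
Note that $v_j\ge0$ by superharmonicity. Put $r_j=M_j^{-(p-k)/(2k+\sigma)}\to0$. After passing to a subsequence, $x_j\to x_\infty\in\overline\Omega$, and one of the following two cases occurs.

Suppose first that $|x_j|/r_j$ is bounded. By \eqref{growth}, the functions $w_j(y)=v_j(r_jy)/M_j$ satisfy $0\le w_j\le1$ and
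\[
\M[w_j]=|y|^\sigma\big(a(0)w_j^p+o(1)\big),
\]
where $o(1)$ is uniform on bounded sets. Since $\sigma>-\min(2k,n)$, we have $|y|^\sigma\in L^\beta_{loc}$ for some $\beta>\max(1,n/2k)$. By (P3) and (P1), a subsequence converges locally uniformly to a bounded entire solution of $\M[w]=a(0)|y|^\sigma w^p$. It is nonzero because $w_j(x_j/r_j)=1$. After multiplying $w$ by a constant, this contradicts Lemma \ref{lem62}.

Suppose next that $|x_j|/r_j\to\infty$. Put
\[
\rho_j=(M_j^{p-k}|x_j|^\sigma)^{-1/2k}=|x_j|\,(r_j/|x_j|)^{1+s}=o(|x_j|).
\]
The functions $w_j(y)=v_j(x_j+\rho_jy)/M_j$ satisfy $0\le w_j\le w_j(0)=1$. Moreover,
\[
\M[w_j]=a(x_\infty)w_j^p+o(1)
\]
uniformly on bounded parts of their domains. If $\mathrm{dist}(x_j,\partial\Omega)/\rho_j$ is unbounded, a subsequence converges to a nonzero entire solution, contrary to \eqref{entire}.

Otherwise, move the origin to the nearest boundary point and rotate the inner normal to $e_n$. Since $\partial\Omega$ is compact and $C^1$, the rescaled domains have the form required in Corollary \ref{cor31}. After multiplication by a constant, a subsequence converges uniformly on compact subsets of $\R^n$ to a bounded half-space solution. The maximum points remain bounded, so the limit is nonzero. This contradicts Theorem \ref{thm11}.\hfill$\square$
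\\[0.5em]
\textbf{Proof of Theorem \ref{thm13}.} We use the fixed point index in a cone, as in \cite{FLN}. Let $\mathcal C$ be the closed convex cone of $k$-concave functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$. For $t\ge0$ and $v\in\mathcal C$, define $T_tv\in\mathcal C$ by
\[
\M[T_tv]=|x|^\sigma\big(f(x,-v,-Dv)+t\big).
\]
Uniform convergence of superharmonic functions implies convergence of their gradients in $L^1_{loc}$. So $T$ is continuous in $(t,v)$, by dominated convergence and (P3).

For bounded $(t,v)$, the functions $T_tv$ satisfy uniform interior H\"older estimates. They also lie below the solution $w\in\mathcal C$ of $\M[w]=C|x|^\sigma$. Thus $T$ is compact.

Suppose that $v=\theta T_0v$ with $\theta\in[0,1]$, and that $\Vert v\Vert_{L^\infty}$ is small. Then $\M[v]\le\lambda|x|^\sigma v^k$ for some $\lambda<\lambda_1$. Inequality \eqref{eig} extends to $v$ by (P3), so $v=0$. Hence $T_0$ has index $1$ on small balls of $\mathcal C$.

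Now let $v=T_tv$. Fix a ball $B$ whose double is compactly contained in $\Omega\setminus\{0\}$. Since $f\ge c|z|^p-C$, (P4) and superharmonicity give
\[
(v)_B^p+t\le C\big(1+(v)_B^k\big).
\]
As $p>k$, it follows that $t<t_0$ for a constant $t_0$. By Theorem \ref{thm12}, the fixed points of $T_t$ with $0\le t\le t_0$ are uniformly bounded. Since $T_{t_0}$ has no fixed point, $T_0$ has index $0$ on large balls of $\mathcal C$.

Therefore $T_0$ has a fixed point $v\ne0$. It is positive in $\Omega$ by superharmonicity, and $u=-v$ is the required solution.\hfill$\square$

\end{document}
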